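\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of mid-concavity]{A short proof of mid-concavity of survival probability for unimodal L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kulczycki proved that, for a symmetric unimodal pure jump L\'evy process with infinite L\'evy measure, the probability of staying in $(-a,a)$ up to a given time is a unimodal function of the starting point and is concave on $(-a/2,a/2)$. He also treated cylinders $(-a,a)\times F$. We give a short elementary proof, based on the fact that a convolution of symmetric unimodal functions is symmetric unimodal. It applies to every isotropic unimodal L\'evy process and every open set $F$.
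\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a simple proof of a theorem of T.~Kulczycki \cite{K} on the shape of the survival probability of a L\'evy process $X$ in $\R^d$. For an open set $D\subset\R^d$ we write
$$
\tau_D=\inf\{s\ge 0:\,X_s\notin D\},\qquad \psi_t^D(x)=P^x(\tau_D>t).
$$
We begin with the case of an interval.

\begin{theorem}\label{main1}
Suppose that $X$ is a symmetric unimodal L\'evy process in $\R$, that $a,t>0$ and that $D=(-a,a)$. Then $\psi_t^D$ is nondecreasing on $(-a,0]$, nonincreasing on $[0,a)$ and concave on $(-a/2,a/2)$.
\end{theorem}

In a cylinder the same is true along each line parallel to the axis.

\begin{theorem}\label{main2}
Suppose that $X$ is an isotropic unimodal L\'evy process in $\R^d$, $d\ge2$, that $a,t>0$ and that $D=(-a,a)\times F$ with $F\subset\R^{d-1}$ open. Then for every $z\in F$ the function $y\mapsto\psi_t^D(y,z)$ is nondecreasing on $(-a,0]$, nonincreasing on $[0,a)$ and concave on $(-a/2,a/2)$.
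\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{K}, where it is also assumed that $X$ is a pure jump process with infinite L\'evy measure and that $F$ is a bounded Lipschitz domain. We do not need these assumptions.
\end{remark}

Concavity on the middle half of an interval was introduced, under the name \emph{mid-concavity}, by R.~Ba\~nuelos, T.~Kulczycki and P.~M\'endez-Hern\'andez \cite{BKM}. They treated stable processes in intervals and rectangles. Their proof estimates derivatives of iterated Gaussian integrals by induction, and then uses subordination and a passage from finitely many times to continuous time. Subordination is not available for general unimodal processes, and \cite{K} takes another route. It combines the Ikeda--Watanabe formula \cite{IW}, the fact that the process does not leave a Lipschitz set through its boundary \cite{M,S}, and positivity of the transition density of the killed difference process of \cite{KR}. Monotonicity is proved first, and mid-concavity is then derived by comparing exit formulas for two shifted subdomains.

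We use none of these tools. Our argument follows a single property of an even function $f\ge0$:
\begin{equation}\label{idea}
r\mapsto f(m+r)+f(m-r)\ \text{ is nonincreasing on }[0,\infty)\quad\text{for each } m\in[0,a/2].
\end{equation}
The case $m=0$ is monotonicity, and comparing $r$ with $0$ gives mid-concavity. Property \eqref{idea} is preserved by convolution with a symmetric unimodal law, by a classical lemma of A.~Wintner \cite{W}. It is also preserved by multiplication by $\one_{[-a,a]}$, as one sees by looking at $r\le m$ and $r\ge m$ separately. The survival probability is obtained from the constant $1$ by these two operations and a limit.

The scheme of induction over finitely many times followed by a limit is taken from \cite{BKM}. For smooth $f$, condition \eqref{idea} compares the slopes at two points, and comparisons of slopes or increments are at the heart of both \cite{BKM} and \cite{K}, the latter also using reflections about a moving point. Our contribution is the observation that, in the form \eqref{idea}, the induction step reduces to Wintner's lemma.

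For special processes more is now known about the first eigenfunction. N.~De Nitti, X.~Fern\'andez-Real, F.~Grube and H.~Prasad \cite{DFGP} proved that it is concave on the whole interval for the fractional Laplacian and for other complete Bernstein functions of the Laplacian. Their theorem does not cover survival probabilities or general unimodal processes. In the generality of Theorem \ref{main1}, the interval $(-a/2,a/2)$ cannot be enlarged (Remark \ref{sharp}).

Section 2 fixes notation and recalls three classical facts. Both theorems are proved in Section 3, and Section 4 records the consequence for the first eigenfunction.

\section{Preliminaries}

We write points of $\R^d$ as $x=(y,z)$ with $y\in\R$ and $z\in\R^{d-1}$. When $d=1$, the second coordinate, and all sets and integrals that refer to it, are to be omitted.

A L\'evy process $X$ in $\R^d$ is \emph{isotropic unimodal} (for $d=1$, \emph{symmetric unimodal}) if for each $s>0$ the law of $X_s$ under $P^0$ is $c_s\delta_0+p_s(x)\,dx$, where $c_s\ge0$ and $p_s:\R^d\to[0,\infty]$ is radial and radially nonincreasing. Its transition operators are then
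$$
P_sf(x)=E^xf(X_s)=c_sf(x)+\int_{\R^d}p_s(x')f(x-x')\,dx'.
$$
As usual, $X$ has right-continuous paths with left limits. Like every L\'evy process, it is \emph{quasi-left-continuous}: if stopping times $T_j$ increase to $T$, then $X_{T_j}\to X_T$ almost surely on $\{T<\infty\}$, see \cite[Chapter I, Proposition 7]{B}.

Let $\U$ be the class of even functions $\R\to[0,\infty]$ that are nonincreasing on $[0,\infty)$. It is closed under sums, products, pointwise limits and integration with respect to a parameter. Note that $p_s(\cdot,w)\in\U$ for every $w\in\R^{d-1}$. We include the standard proofs of the next two lemmas.

\begin{lemma}[Wintner \cite{W}]\label{wintner}
If $g,h\in\U$, then $g*h\in\U$.
\end{lemma}

\begin{proof}
We have $g=\int_0^\infty\one_{\{g>u\}}\,du$, and likewise for $h$. By Tonelli's theorem it is therefore enough to consider $g=\one_I$ and $h=\one_J$, where $I,J$ are intervals symmetric about $0$. Then $g*h(r)$ is the length of $I\cap(r+J)$, which is a nonincreasing function of $|r|$.
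\end{proof}

\begin{lemma}[Jensen \cite{J}]\label{jensen}
A bounded midpoint concave function $h$ on an interval is concave.
\end{lemma}

\begin{proof}
Fix a subinterval $[\alpha,\beta]$ and subtract an affine function so that $h(\alpha)=h(\beta)=0$. We must show that $\mu=\inf_{[\alpha,\beta]}h$ is nonnegative. Every point of $[\alpha,\beta]$ is the midpoint of an endpoint and a point of $[\alpha,\beta]$. Hence $\mu\ge\mu/2$, and so $\mu\ge0$.
\end{proof}

\section{Monotonicity and mid-concavity}

Let $X$ be an isotropic unimodal L\'evy process in $\R^d$, $d\ge1$. For $m\in\R$ and a function $f$ on $\R^d$ put
$$
S_mf(r,z)=f(m+r,z)+f(m-r,z).
$$
For $b>0$ let $\M_b$ be the class of bounded Borel functions $f\ge0$ on $\R^d$ that are even in the first coordinate and satisfy
$$
S_mf(\cdot,z)\in\U\qquad\text{for all } m\in[0,b/2],\ z\in\R^{d-1}.
$$
This class contains the constant $1$. Taking $m=0$ shows that $f(\cdot,z)\in\U$ whenever $f\in\M_b$. Both theorems rest on the following proposition.

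\begin{proposition}\label{key}
Let $f\in\M_b$, $s>0$ and $K=[-b,b]\times E$, where $E\subset\R^{d-1}$ is a Borel set. Then $P_sf\in\M_b$ and $\one_Kf\in\M_b$.
\end{proposition}

\begin{proof}
Both functions are bounded, Borel, nonnegative and even in the first coordinate. Fix $m\in[0,b/2]$ and $z\in\R^{d-1}$.

The operator $P_s$ commutes with translations and with the reflection of the first coordinate, hence with $S_m$. Thus
$$
S_mP_sf(\cdot,z)=P_sS_mf(\cdot,z)=c_sS_mf(\cdot,z)+\int_{\R^{d-1}}p_s(\cdot,w)*S_mf(\cdot,z-w)\,dw,
$$
which belongs to $\U$ by Lemma \ref{wintner}.

Now let $g=\one_Kf$. We may assume that $z\in E$, since otherwise $g(\cdot,z)=0$. The function $S_mg(\cdot,z)$ is even, and
$$
S_mg(r,z)=
\begin{cases}
S_mf(r,z), & 0\le r\le m,\\
g(r+m,z)+g(r-m,z), & r\ge m.
\end{cases}
$$
The first line holds because $0\le m\pm r\le 2m\le b$, and the second because $g(\cdot,z)$ is even. The first expression is nonincreasing on $[0,m]$ since $f\in\M_b$. The second is nonincreasing on $[m,\infty)$ since $g(\cdot,z)=\one_{[-b,b]}f(\cdot,z)\in\U$. The two intervals share the point $m$, so $S_mg(\cdot,z)\in\U$.
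\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
For integers $j>1/a$ put $a_j=a-1/j$ and
$$
K_j=\{x:\,\dist(x,D^c)\ge1/j\}=[-a_j,a_j]\times\{z:\,\dist(z,F^c)\ge1/j\}.
$$
By the Markov property,
$$
P^x\bigl(X_{kt/2^n}\in K_j\text{ for }k=0,1,\ldots,2^n\bigr)=\bigl(\one_{K_j}P_{t/2^n}\bigr)^{2^n}\one_{K_j}(x),
$$
and by Proposition \ref{key} this function of $x$ belongs to $\M_{a_j}$. As $K_j$ is closed and the paths are right-continuous, letting $n\to\infty$ shows that so does
$$
u_j(x)=P^x\bigl(X_s\in K_j\text{ for all }s\in[0,t]\bigr).
$$

Next we let $j\to\infty$. The times $T_j=\inf\{s\ge0:\,X_s\notin K_j\}$ increase to some $T\le\tau_D$. On $\{T<\infty\}$ we have $\dist(X_{T_j},D^c)\le1/j$, so $X_T\notin D$ almost surely by quasi-left-continuity. Hence $T=\tau_D$ almost surely. Since $P^x(T_j>t)\le u_j(x)\le P^x(\tau_D>t)$, it follows that $u_j\to\psi_t^D$ pointwise.

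Fix $z$ and put $h(y)=\psi_t^D(y,z)$. We have shown that $h$ is even and that $r\mapsto h(m+r)+h(m-r)$ belongs to $\U$ for each $m\in[0,a/2)$. The choice $m=0$ gives the asserted monotonicity. A function in $\U$ is largest at $0$, so
$$
h(m+r)+h(m-r)\le2h(m),\qquad r\in\R,
$$
for $m\in[0,a/2)$ and, as $h$ is even, for all $|m|<a/2$. By Lemma \ref{jensen}, $h$ is concave on $(-a/2,a/2)$.
\end{proof}

The proof is now complete. We add two remarks that are not used in it.

\begin{remark}
Proposition \ref{key} with $K=[-a_j,a_j]\times F$ and $j\to\infty$ gives the same conclusions for $x\mapsto P^x(X_{t_1}\in D,\ldots,X_{t_n}\in D)$, where $0<t_1<\dots<t_n$. This function was studied in \cite{BKM} for stable processes and was not treated in \cite{K}.
\end{remark}

\begin{remark}\label{sharp}
The constant $1/2$ in Theorem \ref{main1} is optimal, even under the assumptions of \cite{K}. Take $D=(-2,2)$ and let $Y$ be the compound Poisson process with rate $1$ and jumps uniform on $(-1,1)$. It is symmetric unimodal by Lemma \ref{wintner}. Let $v_t$ be its survival probability in $D$. Conditioning on the first jump gives
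$$
v_t(x)=e^{-t}+\frac12\int_0^te^{s-t}\int_{x-1}^{x+1}v_s(y)\,dy\,ds,\qquad x\in D.
$$
Thus $v_t$ is positive and continuous on $D$, it vanishes off $D$, and
$$
v_t'(x)=\frac12\int_0^te^{s-t}\bigl(v_s(x+1)-v_s(x-1)\bigr)\,ds,\qquad x\in D\setminus\{-1,1\}.
$$
We use this formula three times, for all $t>0$. First, $v_t'<0$ on $(1,2)$, because $v_s(x+1)=0$ there. Together with Theorem \ref{main1} this gives $v_s(x+1)<v_s(1-x)=v_s(x-1)$ for $x\in(0,1)$ and $s>0$, so, second, $v_t'<0$ on $(0,1)$. Third, $v_t'(x)=-\frac12\int_0^te^{s-t}v_s(x-1)\,ds$ is therefore strictly increasing on $(1,2)$, that is, $v_t$ is strictly convex there.

Now let $X=Y+\varepsilon C$, where $C$ is an independent symmetric Cauchy process started at $0$. Then $X$ is symmetric unimodal and pure jump, with infinite L\'evy measure. For any starting point in $D$, almost surely $C$ is bounded on $[0,t]$ and $Y$ takes there finitely many values, none equal to $\pm2$. Hence $\psi_t^D\to v_t$ pointwise on $D$ as $\varepsilon\to0$. So for each $t>0$ and $b\in(1,2]$ the function $\psi_t^D$ is not concave on $(1,b)$ if $\varepsilon$ is small enough.
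\end{remark}

\section{The first eigenfunction}

As in \cite[Section 4]{K}, the theorems carry over to the ground state. Let $D=(-a,a)$, or $D=(-a,a)\times F$ with $F$ a bounded domain. Assume that $X$ is isotropic unimodal and that its characteristic exponent $\Psi$ satisfies $\Psi(\xi)/\log|\xi|\to\infty$ as $|\xi|\to\infty$, so that $c_t=0$ and $p_t$ is bounded for every $t>0$. It is standard that the operators $P_t^Df(x)=E^x(f(X_t);\,\tau_D>t)$ are then compact and self-adjoint on $L^2(D)$, and that their largest eigenvalue $e^{-\lambda_1t}$ is simple. Let $\varphi_1>0$ be the corresponding normalized eigenfunction, chosen so that $P_t^D\varphi_1=e^{-\lambda_1t}\varphi_1$ everywhere on $D$.

By the spectral theorem, $e^{\lambda_1t}\psi_t^D=e^{\lambda_1t}P_t^D\one_D$ converges in $L^2(D)$ to $\varphi_1\int_D\varphi_1$ as $t\to\infty$. The convergence also holds at every point of $D$, because $|P_1^Df(x)|\le\|p_1\|_2\|f\|_2$. Monotonicity and concavity are preserved under pointwise limits, so we recover Corollaries 4.1 and 4.2 of \cite{K}.

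\begin{corollary}
Under the assumptions of this section, for every $z\in F$ the function $y\mapsto\varphi_1(y,z)$ (the function $\varphi_1$ if $d=1$) is nondecreasing on $(-a,0]$, nonincreasing on $[0,a)$ and concave on $(-a/2,a/2)$.
\end{corollary}

\end{document}
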